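\documentclass[12pt,twoside]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calG}{{\mathcal G}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Sym}{\operatorname{Sym}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Abundance in nef dimension at most three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ambro proved that the canonical divisor of a minimal model is
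semi-ample if its nef dimension is at most $3$. We give a proof in
which the canonical bundle formula and Kawamata's theorem on the
variation of a fiber space are replaced by the Hurwitz formula and
a comparison of slopes of vector bundles on a curve.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

\footnotetext[1]{2020 Mathematics Subject Classification.
Primary: 14E30. Secondary: 14D06, 14J10.}

Let $X$ be a {\em minimal model}, that is, a terminal complex
projective variety with nef canonical divisor $K$. By
Tsuji~\cite{Ts} and Bauer et al~\cite{nr}, the $K$-trivial curves
through a very general point of $X$ are those contracted by an
almost holomorphic fibration $X\dashrightarrow Y$, the {\em nef
reduction}. The dimension of $Y$ is the {\em nef dimension}
$n(X,K)$. We give a simpler proof of the following case of the
Abundance Conjecture.

\begin{thm}[Ambro~\cite{Am04}]\label{main}
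If $X$ is a minimal model and $n(X,K)\le 3$, then some positive
multiple of $K$ is base point free.
\end{thm}

As in~\cite{Am04}, the proof allows canonical singularities, and it
works whenever the Log Minimal Model Program (LMMP) and Log
Abundance hold in dimension $n(X,K)$ (Theorem~\ref{red}). Up to
dimension three these are theorems of Shokurov~\cite{Sh} and Keel,
Matsuki, McKernan~\cite{KMM}.

Ambro's proof, and its extensions in~\cite{Am05} and by Gongyo and
Lehmann~\cite{GL}, transfer the problem to a log variety birational
to $Y$ by the canonical bundle formula. The difficult point is that
the moduli part of this formula is b-nef and good. This rests on
semi-stable reduction, on canonical extensions of Hodge bundles, and
on Kawamata's theorem on variation~\cite[Theorem 1.1]{Ka85b} or its
logarithmic analogue, proved by means of period maps and an
infinitesimal Torelli theorem. Abundance in all dimensions has
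recently been announced~\cite{OA}. The short proof of Hu, Ji and Liu
takes the Gongyo--Lehmann reduction as an
input~\cite[Theorem 2.4]{HJL}, so it depends on the same point. We
use none of these results.

Our argument has two parts. On a suitable model of $Y$, the divisor
$K$ descends to a nef divisor $P$, and we want to show that $P$ is
big. The projective invariants of the polarized fibers define a map
$h\colon Y\to\PP^s$.
\begin{enumerate}
\item[(i)] Over a fiber of $h$, the family becomes a product after
a finite base change. The Hurwitz formula then gives a boundary to
which Log Abundance applies (Proposition~\ref{iso}).
\item[(ii)] On a general curve $C\subset X$, the degree of $h$ is
bounded linearly in terms of $K_{X/Y}\cdot C$. Indeed, each time we
add a fixed multiple of $K_{X/Y}$ to the polarization, the minimal
slope of its direct image grows by a fixed fraction of that degree,
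up to a rounding error (Proposition~\ref{var}).
\end{enumerate}
Bend and break bounds $K_{X/Y}\cdot C$ by a multiple of $K\cdot C$,
and (i) and (ii) together imply that $P$ is big.

The quoted theorems are stated in Sections 1 and 2. Like Ambro, we
need the nef reduction, flattening, Abundance for $K\equiv 0$, and
the LMMP and Log Abundance in dimension $n(X,K)$. In place of the
theory of the moduli part we need semipositivity over a curve, bend
and break, Rosenlicht's theorem on invariants, and Kawamata's
criterion $\kappa=\nu$ for semi-ampleness. None of these four
relates the variation of a family to its canonical divisor, and
everything we need on that subject is proved in Sections 3 and 4.
The simplification concerns the reduction itself; we make no claim
about the methods behind the quoted theorems.

Several ideas are borrowed. The descent of $K$, and the use of
flattening and of a boundary on the base, follow
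Fujita~\cite{Fuj}, Kawamata~\cite{Ka85a} and Ambro~\cite{Am04}. The
boundary in (i) is the discriminant of the canonical bundle
formula~\cite{FM}, in a case where it can be constructed by hand.
The closest predecessor of (ii) is Viehweg's construction of ample
sheaves on moduli spaces of polarized manifolds~\cite{Vi95}. From
it we take the idea of applying semipositivity to a small multiple
of a divisor in the polarization, and Step~1 of
Proposition~\ref{var} is a version over a curve of the ampleness
lemma of Viehweg and Koll\'ar~\cite{Vi95,Ko90}. Iterating these two
devices on one curve lets us do without a moduli space and without
control of the degenerate fibers. The use of rational curves to
compare a nef divisor of maximal nef dimension with the canonical
divisor is also known; compare Lazi\'c, Peternell~\cite{LP}.

\section{Preliminary}

We work over $\C$. A {\em contraction} is a projective morphism
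$f\colon W\to Y$ with $f_*\calO_W=\calO_Y$. A point is {\em very
general} if it lies outside a suitable countable union of proper
closed subsets. A nef $\Q$-divisor has {\em maximal nef dimension}
if it is positive on every curve through a very general point.
This property is preserved by birational pull-back. If a curve $C$
maps to $Y$ and $D$ is a $\Q$-Cartier divisor on $Y$, then
$D\cdot C$ denotes the degree of the pull-back of $D$.

For a vector bundle $\calE$ on a non-singular projective curve,
$\mu_{\max}(\calE)$ is the largest slope of a non-zero subsheaf,
and $\mu_{\min}(\calE)=-\mu_{\max}(\calE^\vee)$ is the smallest
slope of a non-zero quotient bundle. The bundle is nef if and only
if $\mu_{\min}\ge 0$, and ample if and only if $\mu_{\min}>0$.
Moreover, $\mu_{\max}(\Sym^l\calE)=l\mu_{\max}(\calE)$
(see~\cite[\S 6.4]{Laz}).

\begin{thm}[{\cite[Theorem 8.2]{Ka85b}, \cite[Theorem 1.1]{Ka85a}}]
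\label{kaw}
Let $X$ be a projective variety with canonical singularities and
nef canonical divisor $K$. If $K\equiv 0$, or if the Iitaka
dimension $\kappa(X,K)$ equals the numerical dimension $\nu(X,K)$,
then $K$ is semi-ample.
\end{thm}

\begin{thm}[Semipositivity]\label{sp}
Let $g\colon V\to C$ be a contraction from a non-singular projective
variety to a curve. Let $\Delta\ge 0$ be a $\Q$-divisor such that
$(V,\Delta)$ is Kawamata log terminal (klt) over a dense open subset
of $C$. If $q$ is a positive integer and $N$ is an integral divisor
with $N\sim_\Q q(K_{V/C}+\Delta)$, then $g_*\calO_V(N)$ is nef.
\end{thm}

This is the twisted form of Viehweg's weak positivity~\cite{Vi83},
over a curve. For this formulation, apply~\cite[Theorem E]{DM} on a
log resolution.

\begin{thm}[{Bend and break~\cite{MM}, \cite[II.5.8]{Ko96}}]\label{bb}
Let $Y$ be a non-singular projective variety, $P$ a nef
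$\Q$-divisor on $Y$, and $C\to Y$ a morphism from a non-singular
projective curve with $K_Y\cdot C<0$. Then every point of the image
of $C$ lies on a rational curve $R$ with
$$
P\cdot R\le 2\dim(Y)\,\frac{P\cdot C}{-K_Y\cdot C}.
$$
\end{thm}

\begin{thm}[Rosenlicht~\cite{Ro}]\label{ros}
If an algebraic group acts on an irreducible variety, there is a
dense invariant open subset whose orbits are separated by finitely
many invariant regular functions.
\end{thm}

Let $X\dashrightarrow Y$ be a dominant rational map of normal
projective varieties with geometrically irreducible generic fiber.
By flattening~\cite{RG}, once $Y$ is replaced by any sufficiently
high non-singular model, the normalized graph $\bar X$ is
equi-dimensional over $Y$. We call a projective resolution $W$ of
$\bar X$, with its morphisms $\pi\colon W\to X$ and
$f\colon W\to Y$, a {\em prepared model}. For a closed subset
$\Sigma\subset Y$ we then have
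\begin{equation}\label{codim}
\codim\Sigma\ge 2\ \Longrightarrow\
\codim\pi(f^{-1}(\Sigma))\ge 2.
\end{equation}
Note that $f$ is flat outside the preimage of such a subset.

The next lemma is standard (compare~\cite[\S 3]{Vi83}).

\begin{lem}\label{bc}
Let $f\colon W\to Y$ be a flat contraction of non-singular
varieties. Let $T\to Y$ be a morphism from a non-singular variety
whose image meets the open set over which $f$ is smooth. Let $V$ be
a resolution of $W\times_YT$, with projections $\rho\colon V\to W$
and $g\colon V\to T$. For every line bundle $\calL$ on $W$ and
every $l\ge 0$, the generic identification of $\omega_{V/T}$ with
$\rho^*\omega_{W/Y}$ induces an inclusion
$$
g_*(\rho^*\calL\otimes\omega_{V/T}^{l})\subseteq
g_*\rho^*(\calL\otimes\omega_{W/Y}^{l}).
$$
\end{lem}

\begin{proof}
The scheme $V_0=W\times_YT$ is flat over $T$, its fibers are local
complete intersections, and its generic fiber is smooth and
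connected. So $V_0$ is integral and Gorenstein, and
$\omega_{V_0/T}$ is the pull-back of $\omega_{W/Y}$. On the
normalization $\bar V$ of $V_0$, the sheaf $\omega_{\bar V/T}$ is
the pull-back of $\omega_{V_0/T}$ multiplied by the conductor
ideal. A local section of the left hand side is therefore a section
of the pull-back of $\calL\otimes\omega_{W/Y}^l$ which is regular
in codimension one on $\bar V$. Hence it is regular.
\end{proof}

We use the LMMP and Log Abundance in the following form
(compare~\cite[\S 3]{GL}).

\begin{lem}\label{big}
Assume the LMMP and Log Abundance for klt pairs of dimension $d$.
Let $(G,\Delta)$ be a klt pair, with $G$ non-singular and projective
of dimension at most $d$. Suppose that $K_G+\Delta\sim_\Q P+B$,
where $P$ is nef of maximal nef dimension and $B\ge 0$. Then $P+B$
is big.
\end{lem}

\begin{proof}
Taking a product with curves of genus two, and adding their
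canonical divisors to $P$, we may assume that $\dim G=d$. As
$K_G+\Delta$ is pseudo-effective, the LMMP gives a map
$G\dashrightarrow G_1$ such that $K_{G_1}+\Delta_1$ is nef, hence
semi-ample. The inverse map is an open immersion outside a closed
subset $\Sigma\subset G_1$ of codimension at least two.

If $K_G+\Delta$ is not big, the contraction defined by
$K_{G_1}+\Delta_1$ has fibers of positive dimension. In the fiber
through a very general point, a general complete intersection curve
through that point avoids $\Sigma$. It is thus a curve
$\Gamma\subset G$ through a very general point with
$(P+B)\cdot\Gamma=0$. But $P\cdot\Gamma>0$ and $B\cdot\Gamma\ge 0$.
\end{proof}

\section{Nef reduction}\label{setup}

\begin{thm}[\cite{Ts,nr}]
Let $D$ be a nef $\Q$-Cartier divisor on a normal projective variety
$X$. There is a rational map $\varphi\colon X\dashrightarrow Y$ to
a normal projective variety, unique up to birational equivalence,
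such that:
\begin{itemize}
\item[(i)] $\varphi$ restricts to a contraction $X^0\to Y^0$ of
dense open subsets, and $D$ is numerically trivial on its general
fibers.
\item[(ii)] $D$ is positive on every curve through a very general
point of $X$ which is not contracted by $\varphi$.
\end{itemize}
\end{thm}

Let $X$ be a projective variety of dimension $n$ with canonical
singularities and nef canonical divisor $K$. Let $\varphi$ be the
nef reduction of $K$, and assume that $d=\dim Y$ satisfies $0<d<n$.
We shrink $Y^0$ finitely many times in this section. For $y\in Y^0$,
the fiber $X_y$ has canonical singularities and
$K_{X_y}=K|_{X_y}\equiv 0$. Thus $K_{X_y}\sim_\Q 0$ by
Theorem~\ref{kaw}.

We first define the map $h$. Fix a very ample divisor $L$ on $X$
and a large integer $k$. We may assume that $\varphi_*\calO(L)$ and
$\varphi_*\calO(kL)$ are free on $Y^0$, of ranks $r$ and $r'$, that
they commute with base change, and that for every $y\in Y^0$ the map
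\begin{equation}\label{mult}
\Sym^kH^0(X_y,L)\to H^0(X_y,kL)
\end{equation}
is surjective, with kernel defining $X_y$ in $\PP^{r-1}$. A basis of
$H^0(X_y,L)$ turns \eqref{mult} into a point of the Grassmannian of
$r'$-dimensional quotients of $\Sym^k\C^r$. As the basis varies,
this point runs through a $\GL_r$-orbit $O_y$, which determines
$X_y$ up to projective equivalence.

Apply Theorem~\ref{ros} to the closure of $\bigcup_yO_y$, which is
irreducible because it is dominated by $Y^0\times\GL_r$. Write the
invariant functions as $p_1/p_0,\dots,p_s/p_0$, where the $p_i$ are
forms of the same degree $w\ge 1$ in the Pl\"ucker coordinates.
After shrinking $Y^0$, we obtain a morphism $h\colon Y^0\to\PP^s$
with the following properties:
\begin{itemize}
\item[(h1)] $p_0$ does not vanish identically on $O_y$, and
$(p_0:\dots:p_s)$ has the constant value $h(y)$ on $O_y$ wherever it
is defined.
\item[(h2)] If $h(y)=h(y')$, then $O_y=O_{y'}$.
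\end{itemize}

Now choose a prepared model
$$
X\stackrel{\pi}{\longleftarrow}W\stackrel{f}{\longrightarrow}Y
$$
of $\varphi$, with $Y$ so high that $h$ extends to a morphism
$Y\to\PP^s$. Let $M$ be the pull-back to $Y$ of the hyperplane class.
We keep the letter $L$ for $\pi^*L$. Write $K_W=\pi^*K+A$, where
$A$ is effective and $\pi$-exceptional. We may regard $Y^0$ as an
open subset of the new $Y$, and assume that $f$ is smooth over $Y^0$
and that for $y\in Y^0$ the morphism $W_y\to X_y$ is birational,
with $A|_{W_y}$ exceptional.

\begin{lem}\label{desc}
There is a nef $\Q$-divisor $P$ on $Y$, of maximal nef dimension,
such that $\pi^*K\sim_\Q f^*P$.
\end{lem}

\begin{proof}
Let $\bar f\colon\bar X\to Y$ be the normalized graph. By
countability, a fixed multiple of $K$ is trivial on a Zariski dense
set of fibers, hence on the generic fiber. So the pull-back of $K$
to $\bar X$ is $\Q$-linearly equivalent to a vertical divisor $D$.
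As $\bar f$ is equi-dimensional, there is a largest $\Q$-divisor $P$
on $Y$ such that $E=D-\bar f^*P$ is effective.

Cut $Y$ by $d-1$ general very ample divisors, and then $\bar X$ by
$n-d-1$ more. We obtain a normal surface with a contraction to a
curve. The restriction of $E$ to this surface is effective, vertical
and relatively nef, and by the choice of $P$ its support contains no
whole fiber. It is zero by Zariski's lemma on the intersection form
of a fiber. The surface meets every component of $E$, so $E=0$.
Thus $\pi^*K\sim_\Q f^*P$, and $P$ is nef.

A curve through a very general point of $Y$ is the image of a curve
through a very general point of $W$. The divisor $\pi^*K$ is
positive on the latter, so $P$ is positive on the former.
\end{proof}

Finally, fix a positive integer $q$ such that $qK$ and $qP$ are
Cartier,
\begin{equation}\label{triv}
q(K_W-A)\sim f^*(qP),
\end{equation}
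and $q$ exceeds the degree of the divisor $L|_{W_y}$, $y\in Y^0$, in
a fixed projective embedding of $W$. The multiplicity of an
effective divisor at a point is at most its degree. Hence, for
$\Q$-divisors $D$ on $W_y$,
\begin{equation}\label{small}
D\ge 0,\ \ qD\equiv L|_{W_y}\ \Longrightarrow\
\mult_zD<1\ \text{ for all }z\in W_y.
\end{equation}

\section{Isotrivial fiber spaces}

The notation of this section is independent of
Section~\ref{setup}.

\begin{prop}\label{iso}
Assume the LMMP and Log Abundance for klt pairs of dimension $d$.
Let $f_0\colon W_0\to G_0$ be a contraction of non-singular
projective varieties, with $\dim G_0\le d$, such that:
\begin{itemize}
\item[(a)] Over a finite extension of $\C(G_0)$, the generic fiber
is birational to the base change of a non-singular complex
projective variety $F$ of Kodaira dimension zero.
\item[(b)] $K_{W_0}\sim_\Q f_0^*P_0+A_0$, where $P_0$ is nef of
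maximal nef dimension and $A_0\ge 0$.
\end{itemize}
Then $K_{W_0}-f_0^*H_0$ is $\Q$-linearly equivalent to an effective
divisor, for some ample $\Q$-divisor $H_0$ on $G_0$.
\end{prop}

\begin{proof}
Choose a prepared model $\pi\colon W\to W_0$, $f\colon W\to G$ of
$f_0$ such that the normalization $\tau\colon G'\to G$ in the
extension of (a) is \'etale outside a simple normal crossings
divisor. Let $P$ be the pull-back of $P_0$ to $G$, and put
$A=\pi^*A_0+K_{W/W_0}\ge 0$. Let $B\ge 0$ be the largest
$\Q$-divisor on $G$ such that $A_1=A-f^*B$ is effective over the
codimension one points of $G$. Then
$$
K_W\sim_\Q f^*(P+B)+A_1,
$$
and $\pi_*A_1\ge 0$ by \eqref{codim}. Pushing forward by $\pi$, we
see that it suffices to prove that $P+B$ is big. By
Lemma~\ref{big}, it suffices to find a klt pair $(G,\Delta)$ with
$K_G+\Delta\sim_\Q P+B$.

We will construct $\Delta$ with coefficients in $[0,1)$ and support
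in the branch divisor of $\tau$. For this purpose we may remove from
$G$ a closed subset of codimension at least two, so that $f$ is
flat, $G'$ is non-singular and $A_1\ge 0$. Let $V$ be a common
resolution of $W\times_GG'$ and $F\times G'$, with projections
$\rho\colon V\to W$ and $g\colon V\to G'$.

A non-zero form in $H^0(F,lK_F)$, for a suitable $l>0$, pulls back to
a section $\theta$ of $\omega_{V/G'}^l$. Let $lD'$ be its divisor.
By Lemma~\ref{bc}, $\theta$ is also a regular section of
$\rho^*\omega_{W/G}^l$. Let $lD$ be its divisor as a section of this
second bundle. If $R_\rho$ and $R_\tau$ are the ramification
divisors, the Hurwitz formula gives $D'=D+R_\rho-g^*R_\tau$. Hence
\begin{equation}\label{hur}
0\le D\le D'+g^*R_\tau.
\end{equation}

We have $D\sim_\Q\rho^*A_1+g^*\tau^*(P+B-K_G)$. On the generic fiber
of $g$, the effective divisors $D$ and $\rho^*A_1$ lie in the same
$\Q$-linear equivalence class. This class has Iitaka dimension zero
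by (a), so they coincide there. The rational function which gives
the equivalence therefore comes from $G'$, and
$$
D=\rho^*A_1+g^*\Delta',\qquad \Delta'\sim_\Q\tau^*(P+B-K_G).
$$

Let $\Gamma\subset G'$ be a prime divisor, and let $e$ be the
ramification index of $\tau$ along $\Gamma$. We claim that
$$
0\le\mult_\Gamma\Delta'\le e-1.
$$
By the choice of $B$, the support of $A_1$ does not contain the
fiber over a general point of $\tau(\Gamma)$. Since $V$ surjects
onto $W\times_GG'$, some component of $g^{-1}(\Gamma)$ dominating
$\Gamma$ does not occur in $\rho^*A_1$. Along this component,
$D\ge 0$ gives the lower bound. Along the proper transform of
$F\times\Gamma$, the divisors $D'$ and $g^*\Gamma$ have
multiplicities $0$ and $1$. There, the upper bound follows from
$g^*\Delta'\le D$ and \eqref{hur}.

Set $\Delta=\tau_*\Delta'/\deg\tau$. Then
$K_G+\Delta\sim_\Q P+B$ and
$0\le\Delta\le\tau_*R_\tau/\deg\tau$. The last divisor is supported
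on the branch divisor, and its coefficients are less than one.
\end{proof}

\section{Variation along curves}

We return to the notation of Section~\ref{setup}, and put $c=wkr'$.

\begin{prop}\label{var}
Let $C\subset W$ be a non-singular projective curve disjoint from
$\Supp A$. Assume that $f(C)$ meets $Y^0$ and that $f$ is flat over
a neighborhood of $f(C)$. Then
$$
M\cdot C\le c\,(qK_{W/Y}\cdot C+1).
$$
\end{prop}

\begin{proof}
Let $V\to W\times_YC$ be a resolution which is an isomorphism over
the non-singular locus, with projections $\rho\colon V\to W$ and
$g\colon V\to C$. The inclusion $C\subset W$ defines a section
$\sigma$ of $g$. Throughout the proof, $x$ is a general point of $C$
and $y=f(x)$, so that $V_x=W_y$.

Let $A'$ be the part of $\rho^*A$ which is horizontal over $C$. For
$j\ge 0$, define
$$
N_j=\rho^*L+jq(K_{V/C}-A'),\quad
\calE_j=g_*\calO_V(N_j),\quad \calF_j=g_*\calO_V(kN_j).
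$$
By \eqref{triv}, $N_j\sim\rho^*L$ over a dense open subset of $C$.
Therefore the multiplication map $\Sym^k\calE_j\to\calF_j$ is
identified at $x$ with \eqref{mult}. In particular, $\calE_j$ and
$\calF_j$ have ranks $r$ and $r'$ for every $j$. Set
$$
\alpha_j=\mu_{\min}(\calE_j),\qquad
\beta_j=\tfrac1k\,\mu_{\max}(\calF_j).
$$

{\em Step 1}: $M\cdot C\le c\,(\beta_j-\alpha_j)$.

An $r$-tuple of vectors in any fiber of $\calE_j$ defines a linear
map from $\Sym^k\C^r$ to the corresponding fiber of $\calF_j$. Its
maximal minors take values in $\det\calF_j$, and are homogeneous
polynomials of degree $kr'$ in the $r$-tuple. Substituting them
into $p_0,\dots,p_s$, we obtain global sections of
$$
\calG=\Sym^{c}\bigl((\calE_j^{\oplus r})^\vee\bigr)\otimes
(\det\calF_j)^{\otimes w}.
$$
By (h1), their values at $x$ are not all zero, and are proportional
with ratios $h(y)$. So they generate a subsheaf of $\calG$
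isomorphic to $\calO_C(f^*M)$. Hence
$$
M\cdot C\le\mu_{\max}(\calG)=-c\,\alpha_j+w\deg\calF_j
\le c\,(\beta_j-\alpha_j).
$$

{\em Step 2}: $\alpha_{j+1}\ge\beta_j-1$.

Let $T$ be a divisor on $C$ whose degree is the largest integer
smaller than $\beta_j$. The maximal destabilizing subbundle $\calS$
of $\calF_j(-kT)$ is semi-stable of positive slope, hence ample. For
large $l$, the bundle $\Sym^l\calS$ is globally generated. Its map
to $g_*\calO_V(lk(N_j-g^*T))$ is non-zero, since powers of a
non-zero section are non-zero. We may therefore write
$$
N_j-g^*T\sim_\Q q\Delta,\qquad\Delta\ge 0.
$$
By \eqref{small}, $\Delta$ has multiplicity less than one at every
point of $V_x$. So $(V,\Delta)$ is klt over a dense open subset of
$C$ (see~\cite[Proposition 9.5.13]{Laz}). Since
$$
N_{j+1}+qA'-g^*T\sim_\Q q(K_{V/C}+\Delta),
$$
Theorem~\ref{sp} shows that
$g_*\calO_V(N_{j+1}+qA')\otimes\calO_C(-T)$ is nef.

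On $V_x$, the divisor $A'$ is exceptional over $X_y$, and $N_{j+1}$
is pulled back from $X_y$. Thus every local section of
$g_*\calO_V(N_{j+1}+qA')$ vanishes on $qA'$ along the general
fibers. It then vanishes on $qA'$, because $A'$ is horizontal. So
this sheaf equals $\calE_{j+1}$, and
$\alpha_{j+1}\ge\deg T\ge\beta_j-1$.

{\em Step 3}: $\alpha_j\le(L+jqK_{W/Y})\cdot C$.

Since $A'\ge 0$, Lemma~\ref{bc} and restriction to $\sigma(C)$ give
maps
$$
\calE_j\hookrightarrow g_*\rho^*\calO_W(L+jqK_{W/Y})
\to\calO_C(L+jqK_{W/Y}).
$$
At $x$, the image of the first map is the free linear system of $L$
on $W_y$, plus the fixed part $jqA|_{W_y}$. As $C$ avoids
$\Supp A$, the composition is non-zero. Its image is a quotient line
bundle of $\calE_j$ of degree at most $(L+jqK_{W/Y})\cdot C$.

\smallskip
Steps 1 and 2 give $\alpha_{j+1}-\alpha_j\ge\frac1cM\cdot C-1$.
Together with Step 3, this yields
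$$
\alpha_0+j\bigl(\tfrac1cM\cdot C-1\bigr)\le
L\cdot C+jqK_{W/Y}\cdot C.
$$
Divide by $j$ and let $j$ tend to infinity.
\end{proof}

\section{Reduction argument}

By~\cite{Sh,KMM}, Theorem~\ref{main} is a special case of the
following.

\begin{thm}\label{red}
Let $X$ be a projective variety with canonical singularities and nef
canonical divisor $K$. If the LMMP and Log Abundance hold for klt
pairs of dimension $n(X,K)$, then $K$ is semi-ample.
\end{thm}

\begin{proof}
Put $n=\dim X$ and $d=n(X,K)$. The case $d=n$ is part of the
hypothesis. If $d=0$, then $K\equiv 0$ and Theorem~\ref{kaw}
applies. So we assume $0<d<n$ and use the notation of
Section~\ref{setup}. Fix an ample divisor $H$ on $Y$.

{\em Step 1}: There are positive integers $m,b$ and an effective
divisor
$$
D\sim mK_W+bf^*M-f^*H.
$$

Let $Y\to Z$ be the contraction in the Stein factorization of $h$,
so that $M$ is the pull-back of an ample divisor on $Z$. Let
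$G\subset Y$ and $W_z\subset W$ be the fibers over a very general
point $z\in Z$. They are non-singular, and $K_{W_z}=K_W|_{W_z}$. We
check the hypotheses of Proposition~\ref{iso} for $W_z\to G$.

Fix $y_0\in G\cap Y^0$. By (h2), the closed set of pairs
$(y,\gamma)\in(G\cap Y^0)\times\GL_r$ with $\gamma(X_{y_0})=X_y$ in
$\PP^{r-1}$ dominates $G$. It contains a subvariety which is
dominant and generically finite over $G$, and over this subvariety
the family of the $X_y$ is a product. This gives (a), with
$F=W_{y_0}$. Since $G$ passes through a very general point of $Y$,
the divisor $P|_G$ has maximal nef dimension. So (b) follows by
restricting $K_W\sim_\Q f^*P+A$.

Consequently, $mK_W-f^*H$ has a non-zero section on $W_z$ for some
$m>0$. As $z$ is very general, the direct images on $Z$ of the
countably many sheaves $\calO_W(mK_W-f^*H)$ all commute with base
change at $z$. One of them is therefore non-zero, and it acquires a
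section after an ample twist.

{\em Step 2}: There is a constant $a$ such that, for all positive
integers $t$,
\begin{equation}\label{deg}
f^*H\cdot(L+tf^*P)^{n-1}\le a\,f^*P\cdot(L+tf^*P)^{n-1}.
\end{equation}

Let $C\subset X$ be the intersection of $n-1$ very general members
of a very ample multiple of $L+tK$. It avoids $\pi(\Exc(\pi))$, so
we regard it as a curve in $W$. By \eqref{codim}, it satisfies the
hypotheses of Proposition~\ref{var}. We must show that
$H\cdot C\le aP\cdot C$, with $a$ independent of $t$ and $C$, and we
may assume that $f(C)$ is a curve.

This curve contains a very general point of $Y$. Every curve $R$
through that point satisfies $P\cdot R\ge 1/q$, because $qP$ is
Cartier and has maximal nef dimension. Applying this to $f(C)$, and
to the rational curve of Theorem~\ref{bb} if $K_Y\cdot C<0$, we
obtain
$$
1\le qP\cdot C,\qquad -K_Y\cdot C\le 2dq\,P\cdot C.
$$
Since $K_W\cdot C=P\cdot C$, Proposition~\ref{var} gives
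$$
M\cdot C\le 2cq(1+dq)\,P\cdot C.
$$
Finally, $C$ is not contained in $\Supp D$, so
$H\cdot C\le mP\cdot C+bM\cdot C$. We may take $a=m+2bcq(1+dq)$.

{\em Step 3}: $P$ is big.

Suppose that $\nu=\nu(Y,P)<d$. The right hand side of \eqref{deg} is
a polynomial in $t$ of degree less than $\nu$. The left hand side
has non-negative coefficients, and we claim that its coefficient of
$t^\nu$ is positive. As $L$ is big on $W$, the divisor
$L-\delta f^*H$ is $\Q$-linearly equivalent to an effective divisor
for some rational $\delta>0$. Since $L$, $f^*H$ and $f^*P$ are nef,
replacing $d-1-\nu$ factors $L$ by $\delta f^*H$, one at a time,
gives
$$
f^*H\cdot(f^*P)^\nu\cdot L^{n-1-\nu}\ge
\delta^{d-1-\nu}(H^{d-\nu}\cdot P^\nu)(L^{n-d}\cdot W_y)>0.
$$
Thus \eqref{deg} fails for large $t$, a contradiction.

{\em Step 4}: Since $\pi^*K\sim_\Q f^*P$ and $P$ is nef and big, we
have $\kappa(X,K)=\nu(X,K)=d$. By Theorem~\ref{kaw}, $K$ is
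semi-ample.
\end{proof}

\end{document}
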